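\documentclass[a4paper, british]{amsart}

\usepackage{amssymb}
\usepackage{babel}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Psef}{Psef}
\DeclareMathOperator{\rank}{rank}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
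\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{thm}
\setlist[enumerate]{label=(\thethm.\arabic*), leftmargin=*}

\title{Weighted filtrations and stabilising polarisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine which sheaves on a projective variety are semistable, polystable
  or stable for at least one movable curve class.  The answer is a converse, in
  any Picard number, to Kobayashi's theorem that slope-stability implies
  stability in the sense of Bogomolov.  As applications, we show that the
  tangent bundle of every manifold of general type is Hermite-Einstein for some
  balanced metric, and we determine the surfaces whose tangent bundle is stable
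  for some ample divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Slope-stability of a sheaf $\sE$ on a complex projective variety depends on a
polarisation.  For many purposes, such as the construction of Hermite-Einstein
metrics or the proof of vanishing theorems, it is enough that \emph{some}
polarisation stabilises $\sE$.  This raises the problem of deciding from $\sE$
alone whether such a polarisation exists.

A notion of stability that involves no polarisation was introduced by Bogomolov,
\cite{Bog78}.  In the form given to it by Kobayashi, \cite[Chap.~V]{Kob87}, one
takes a chain of subsheaves
$0 \subsetneq \sF_1 \subsetneq \cdots \subsetneq \sF_k = \sE$ with weights
$w_1 > \cdots > w_k$ and forms the divisor class
$$
\delta(\sF_\bullet) := \sum_{i<k} (w_i - w_{i+1}) \cdot
\Bigl( c_1(\sF_i) - \frac{\rank \sF_i}{\rank \sE} \cdot c_1(\sE) \Bigr).
$$
Roughly speaking, $\sE$ is called \emph{$T$-stable} if these classes are never
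effective.  Kobayashi proved that slope-stable sheaves are $T$-stable.  He
obtained the converse under assumptions that force the Picard number to be one,
so that there is only one polarisation to consider.

This paper solves the problem in any Picard number.  Two changes are necessary,
as the examples of Section~\ref{ssec:examples} show.  Effective classes must be
replaced by pseudo-effective ones, and polarisations must be allowed to be
movable curve classes, as in \cite{CP11}.

\subsection{Outline of the paper}

Section~\ref{sec:filt} fixes notation and shows that finitely many subsheaves
can always be merged into a single filtration.  Section~\ref{sec:compact} proves
a compactness principle that passes from finitely many subsheaves to all of
them.  The remaining sections contain the following results.

\subsubsection{Existence of stabilising polarisations}

A movable class is called \emph{big} if it is an interior point of the movable
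cone.  Weighted filtrations are defined in Definition~\ref{def:filt}; their
weights are real numbers.

\begin{thm}[Existence of stabilising polarisations = Theorem~\ref{thm:main}]
  Let $\sE \ne 0$ be a reflexive sheaf on a normal, $\bQ$-factorial, projective
  variety.
  \begin{enumerate}
  \item $\sE$ is semistable for some non-zero movable class if and only if no
    weighted filtration has big class.
  \item $\sE$ is semistable for some big movable class if and only if no
    weighted filtration has non-zero, pseudo-effective class.
  \item $\sE$ is polystable for some big movable class if and only if every
    weighted filtration with pseudo-effective class has class zero and splits.
  \item $\sE$ is stable for some movable class if and only if $\sE$ is
    indecomposable and no non-trivial weighted filtration has pseudo-effective
    class.
  \end{enumerate}
\end{thm}

\subsubsection{Hermite-Einstein metrics and tensor powers}

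Section~\ref{sec:HE} characterises the vector bundles on a projective manifold
that are Hermite-Einstein with respect to some Hermitian metric on the base,
Theorem~\ref{thm:HE}.  It also proves converses to two standard vanishing
theorems for tensor powers, Theorems~\ref{thm:bogomolov} and \ref{thm:bochner}.

\subsubsection{Manifolds of general type}

If $K_X$ is ample, the K\"ahler-Einstein metric makes $\sT_X$ polystable.  Tsuji
and Enoki proved semistability with respect to $K_X$ for minimal models,
\cite{Tsu88, Eno88}, and Guenancia proved polystability for canonical models,
\cite{Gue16}.  On other birational models, the canonical polarisation
degenerates.  We show in Section~\ref{sec:gt} that a non-degenerate polarisation
exists on every smooth model.

\begin{thm}[Manifolds of general type = Theorem~\ref{thm:gt}]\label{thm:introgt}
  Let $X$ be a projective manifold of general type.  Then $\sT_X$ is polystable
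  for some big movable class, and is Hermite-Einstein with respect to some
  balanced metric.  It is stable for some movable class if and only if it is
  indecomposable.
\end{thm}

\begin{rem}
  If the tangent sheaf of the canonical model is stable, then
  Theorem~\ref{thm:introgt} already follows from openness of stability,
  \cite[Sect.~3]{GKP16}.  Polystability is not open in this sense, as noted in
  \cite{Jin26}, so that argument does not cover the general case.
\end{rem}

\subsubsection{Tangent bundles of surfaces}

Fahlaoui studied stability of the tangent bundle of del Pezzo surfaces,
\cite{Fah89}, and Hering-Nill-S\"u\ss{} determined the toric surfaces whose
tangent bundle is stable for some polarisation, \cite{HNS22}.
Section~\ref{sec:surfaces} treats all surfaces.  Those with decomposable tangent
bundle were classified by Beauville, \cite{Bea00}.  For the others, at most one
explicit divisor needs to be tested.

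\begin{thm}[Tangent bundles of surfaces = Theorem~\ref{thm:surf}]
  Let $X$ be a smooth projective surface with indecomposable tangent bundle.  If
  $X \cong \bP^2$ or $\kappa(X) \in \{0,2\}$, then $\sT_X$ is stable for some
  ample divisor.  Otherwise, let $f : X \to B$ be a ruling or the elliptic
  Iitaka fibration, with ramification divisor $R_f$.  Then $\sT_X$ is stable for
  some ample divisor if and only if $2(f^*K_B + R_f) - K_X$ is not
  pseudo-effective.
\end{thm}

\subsection{Global assumptions}

All varieties are complex and of positive dimension, and all sheaves are
coherent.  In Sections~\ref{sec:filt}--\ref{sec:main}, $X$ denotes a normal,
$\bQ$-factorial, projective variety and $\sE$ a reflexive sheaf of rank
$r \geq 1$ on $X$.  A torsion-free sheaf is (semi)stable if and only if its
double dual is, so reflexivity is no real restriction.

\section{Slopes and weighted filtrations}
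\label{sec:filt}

\subsection{Numerical classes}

Write $\Psef(X) \subset N^1(X)_{\bR}$ for the cone of pseudo-effective divisor
classes.  It is closed and convex, contains no line, and its interior is the
cone of big divisor classes.  We write $D \leq D'$ if $D' - D \in \Psef(X)$.  The
dual cone $\Mov(X) \subset N_1(X)_{\bR}$ is the cone of \emph{movable} classes.
A movable class is \emph{big} if it lies in the interior of $\Mov(X)$, or
equivalently if it is positive on $\Psef(X) \setminus \{0\}$.

For a torsion-free sheaf $\sF$, let $[\sF] \in N^1(X)_{\bQ}$ be the class of
$\det \sF$.  It is additive in short exact sequences.

\begin{rem}[Subsheaves of full rank]\label{rem:fullrank}
  If $\sF' \subseteq \sF$ are torsion-free of equal rank, then $[\sF] - [\sF']$
  is the class of an effective divisor, which is zero precisely if the two
  sheaves agree in codimension one.  If both are reflexive and
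  $[\sF] \cdot \alpha = [\sF'] \cdot \alpha$ for one big movable class $\alpha$,
  it follows that $\sF' = \sF$.
\end{rem}

\subsection{Stability}

Let $\alpha \in \Mov(X)$.  The slope of a torsion-free sheaf $\sF \ne 0$ is
$\mu_\alpha(\sF) := [\sF] \cdot \alpha / \rank \sF$.  Stability, semistability
and the maximal slope $\mu^{\max}_\alpha$ are defined as usual; see
\cite{CP11, GKP16} or the recent account \cite{JLR26}.  A sheaf is
\emph{$\alpha$-polystable} if it is a direct sum of $\alpha$-stable sheaves of
equal slope.

\begin{notation}
  For a saturated subsheaf $\sF \subseteq \sE$, set
  $$
  \delta(\sF) := [\sF] - \frac{\rank \sF}{r} \cdot [\sE] \in N^1(X)_{\bQ}.
  $$
\end{notation}

By Remark~\ref{rem:fullrank}, $\sE$ is $\alpha$-semistable if and only if
$\delta(\sF) \cdot \alpha \leq 0$ for all saturated $\sF$.  It is
$\alpha$-stable if and only if the inequality is strict whenever
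$0 \ne \sF \ne \sE$.  We use two results of Greb-Kebekus-Peternell.  For big
rational classes, the second is due to Toma, \cite{CP11}.

\begin{fact}[{Finiteness, \cite[Sect.~2.7]{GKP16}}]\label{fact:finite}
  If $\beta$ is a big movable class and $c \in \bR$, then the subsheaves
  $0 \ne \sF \subseteq \sE$ with $\mu_\beta(\sF) \geq c$ have only finitely many
  classes $[\sF]$. \qed
\end{fact}

\begin{fact}[{Tensor products, \cite[Thm.~4.2]{GKP16}}]\label{fact:tensor}
  If $\alpha \in \Mov(X)$ and if $\sF$, $\sG$ are non-zero and torsion-free,
  then
  $\mu^{\max}_\alpha \bigl( (\sF \otimes \sG)^{**} \bigr) =
  \mu^{\max}_\alpha(\sF) + \mu^{\max}_\alpha(\sG)$. \qed
\end{fact}

The next lemma is standard for ample polarisations.

\begin{lem}[Subsheaves of the same slope]\label{lem:null}
  Assume that $\sE$ is $\alpha$-semistable of slope $\mu$, and let
  $\sF \subseteq \sE$ be saturated with $\delta(\sF) \cdot \alpha = 0$.
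  \begin{enumerate}
  \item\label{il:null1} If $\sS \subseteq \sE$ is $\alpha$-stable of slope
    $\mu$, then $\sS \subseteq \sF$ or $\sS \cap \sF = 0$.
  \item\label{il:null2} If $\alpha$ is big and $\sE$ is $\alpha$-polystable,
    then $\sF$ is a direct summand of $\sE$.
  \end{enumerate}
\end{lem}
\begin{proof}
  If \ref{il:null1} fails, then $0 < \rank (\sS \cap \sF) < \rank \sS$, because
  $\sF$ is saturated.  Hence $\mu_\alpha(\sS \cap \sF) < \mu$.  The sequence
  $0 \to \sS \cap \sF \to \sS \oplus \sF \to \sS + \sF \to 0$ then gives
  $\mu_\alpha(\sS + \sF) > \mu$, contradicting semistability.

  For \ref{il:null2}, write $\sE = \bigoplus \sS_i$ with stable summands.  Let
  $\sS$ be maximal among the partial sums with $\sS \cap \sF = 0$.  The
  saturation of $\sF \oplus \sS$ has slope $\mu$ and meets every $\sS_i$
  non-trivially.  By \ref{il:null1}, it equals $\sE$.  Remark~\ref{rem:fullrank}
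  gives $\sF \oplus \sS = \sE$.
\end{proof}

\begin{rem}\label{rem:ample}
  The same proof applies to an ample polarisation on any normal projective
  variety, $\bQ$-factorial or not.
\end{rem}

\subsection{Weighted filtrations}

\begin{defn}[Weighted filtration]\label{def:filt}
  A \emph{weighted filtration} $\sF_\bullet$ of $\sE$ is a chain of saturated
  subsheaves $0 = \sF_0 \subsetneq \cdots \subsetneq \sF_k = \sE$ together with
  real numbers $w_1 > \cdots > w_k$.  Its \emph{class} is
  $$
  \delta(\sF_\bullet) := \sum_{i=1}^{k-1} (w_i - w_{i+1}) \cdot \delta(\sF_i).
  $$
  The filtration is \emph{trivial} if $k = 1$.  It \emph{splits} if every
  $\sF_i$ is a direct summand of $\sE$.
\end{defn}

\begin{rem}\label{rem:sign}
  If $\sE$ is $\alpha$-semistable, then
  $\delta(\sF_\bullet) \cdot \alpha \leq 0$.  Equality holds if and only if
  $\delta(\sF_i) \cdot \alpha = 0$ for all $i$.
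\end{rem}

Saturated subsheaves of $\sE$ correspond to linear subspaces of its generic
fibre, which is an $r$-dimensional vector space over $\bC(X)$.

\begin{notation}[Filtrations defined by a basis]\label{not:basis}
  Fix a basis $e_1, \dots, e_r$ of the generic fibre.  For
  $I \subseteq \{1, \dots, r\}$, let $\sE_I$ be the saturated subsheaf
  generically spanned by $(e_i)_{i \in I}$.  A vector $a \in \bR^r$ defines a
  weighted filtration $\sE_\bullet(a)$.  Its weights are the values $t$ taken by
  the $a_i$, and its member of weight $t$ is $\sE_{\{i \,|\, a_i \geq t\}}$.
  Since $\delta(0) = \delta(\sE) = 0$, we have
  $$
  \delta \bigl( \sE_\bullet(a) \bigr) =
  \int_{\bR} \delta \bigl( \sE_{\{i \,|\, a_i \geq t\}} \bigr) \, dt.
  $$
\end{notation}

Any two flags in a vector space admit a common adapted basis.  Any two weighted
filtrations are therefore of the form $\sE_\bullet(a)$ and $\sE_\bullet(b)$, for
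one and the same basis.

\subsection{Merging filtrations}

The proof of the following proposition is the greedy argument of Edmonds and
Lov\'asz for submodular functions, \cite{Edm70, Lov83}, applied to a function
with values in $N^1(X)_{\bR}$.

\begin{prop}[Superadditivity]\label{prop:super}
  In the setting of Notation~\ref{not:basis}, all $a, b \in \bR^r$ satisfy
  $$
  \delta \bigl( \sE_\bullet(a) \bigr) + \delta \bigl( \sE_\bullet(b) \bigr)
  \leq \delta \bigl( \sE_\bullet(a+b) \bigr).
  $$
\end{prop}
\begin{proof}
  For index sets $I$ and $J$, we have $\sE_I \cap \sE_J = \sE_{I \cap J}$, and
  $\sE_I + \sE_J$ has full rank in $\sE_{I \cup J}$.  Additivity and
  Remark~\ref{rem:fullrank} yield
  \begin{equation}\label{eq:modular}
    \delta(\sE_I) + \delta(\sE_J) \leq \delta(\sE_{I \cap J}) + \delta(\sE_{I \cup J}).
  \end{equation}
  Order the basis so that the numbers $a_j + b_j$ are non-increasing, and set
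  $$
  x_j := \delta(\sE_{\{1, \dots, j\}}) - \delta(\sE_{\{1, \dots, j-1\}}).
  $$
  Then $\sum_j x_j = 0$.  If $I \ne \emptyset$ has largest element $j$, then
  \eqref{eq:modular} with $J = \{1, \dots, j-1\}$ reads
  $\delta(\sE_I) \leq \delta(\sE_{I \setminus \{j\}}) + x_j$.  By induction,
  $$
  \delta(\sE_I) \leq \sum_{j \in I} x_j \quad \text{for all } I,
  $$
  with equality for initial segments.  Integrating, we obtain for every
  $c \in \bR^r$ that
  $$
  \delta \bigl( \sE_\bullet(c) \bigr)
  \leq \int_{\bR} \, \sum_{c_j \geq t} x_j \, dt = \sum_j c_j \cdot x_j,
  $$
  with equality for $c = a+b$.  Add the inequalities for $c = a$ and $c = b$.
\end{proof}

\begin{cor}[Merging subsheaves]\label{cor:merge}
  Given saturated subsheaves $\sF_1, \dots, \sF_m \subseteq \sE$ and real
  numbers $a_i \geq 0$, there exists a weighted filtration $\sG_\bullet$ with
  $\sum a_i \cdot \delta(\sF_i) \leq \delta(\sG_\bullet)$.
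\end{cor}
\begin{proof}
  Each summand is the class of a weighted filtration of length at most two.
  Apply Proposition~\ref{prop:super} repeatedly, choosing a new adapted basis
  each time.
\end{proof}

\section{A compactness principle for big movable classes}
\label{sec:compact}

Semistability imposes infinitely many linear inequalities on a polarisation.
Even if any finite number of them has a solution in the interior of the movable
cone, these solutions could a priori escape to the boundary.  The following
proposition shows that this causes no trouble.  We write $\cone(S)$ for the set
of finite, non-negative linear combinations of elements of $S$.  No closure is
taken.

\begin{prop}[Choice of a polarisation]\label{prop:choice}
  Let $S \subseteq N^1(X)_{\bQ}$ be a set with the following properties.
  \begin{enumerate}
  \item\label{il:ch1} For every big movable class $\beta$, only finitely many
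    $s \in S$ satisfy $s \cdot \beta \geq 0$.
  \item\label{il:ch2} We have $\cone(S) \cap \Psef(X) = \{0\}$.
  \end{enumerate}
  Then there exists a big, rational, movable class $\alpha$ such that
  $s \cdot \alpha \leq 0$ for all $s \in S$, with equality only if
  $-s \in \cone(S)$.
\end{prop}

\subsection{Preparation for the proof}

The last step in the next proof is the perturbation used for openness of
stability in \cite[Sect.~3]{GKP16}, where the idea is attributed to Toma.  We
combine it with an induction on dimension.

\begin{lem}\label{lem:compact}
  Let $W$ be a finite-dimensional real vector space and $U \subseteq W$ a
  non-empty, open, convex cone.  Let $S \subseteq W^*$ be a set such that the
  following holds.
  \begin{enumerate}
  \item At every point of $U$, only finitely many elements of $S$ are positive.
  \item For every finite subset of $S$, there is a point of $U$ at which all its
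    elements are non-positive.
  \end{enumerate}
  Then there is a point of $U$ at which all elements of $S$ are non-positive.
\end{lem}
\begin{proof}
  We use induction on $\dim W$.  If $0 \in U$, the origin will do.  This covers
  the case $W = 0$.  Otherwise, the sets
  $\{ x \in \overline U \,|\, \Vert x \Vert = 1,\ s(x) \leq 0 \}$, for
  $s \in S$, are compact and have the finite intersection property.  We find
  $\alpha \in \overline U \setminus \{0\}$ with $s(\alpha) \leq 0$ for all
  $s \in S$.

  View $S' := \{ s \in S \,|\, s(\alpha) = 0 \}$ as a set of linear forms on
  $W / \bR\alpha$.  Together with the image of $U$, it satisfies both
  assumptions.  By induction, there is $\beta \in U$ with $s(\beta) \leq 0$ for
  all $s \in S'$.  The finitely many $s \in S$ with $s(\beta) > 0$ thus satisfy
  $s(\alpha) < 0$.  For $t \gg 0$, all elements of $S$ are therefore
  non-positive at $\beta + t\alpha$.  This point lies in
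  $U + \overline U = U$.
\end{proof}

\subsection{Proof of Proposition~\ref*{prop:choice}}

\subsubsection*{Step 1: A first solution}

Let $T \subseteq S$ be finite.  The cone $\Psef(X)$ has a compact, convex base.
By \ref{il:ch2}, this base is disjoint from the closed cone $\cone(T)$.  Strict
separation gives a curve class that is positive on the base and non-positive on
$T$.  This class is big and movable.  Lemma~\ref{lem:compact} thus applies to the
interior of $\Mov(X)$ and yields a big movable class $\alpha_0$ with
$s \cdot \alpha_0 \leq 0$ for all $s \in S$.

\subsubsection*{Step 2: Perturbation}

The set $S_0 := \{ s \in S \,|\, s \cdot \alpha_0 = 0 \}$ is finite.  Choose
finitely many big movable classes whose convex hull is a neighbourhood of
$\alpha_0$.  By \ref{il:ch1}, all but finitely many elements of $S$ are negative
on this hull.  There is hence an open neighbourhood $\Omega$ of $\alpha_0$,
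consisting of big movable classes, on which every element of $S \setminus S_0$
is negative.

The cone
$\Sigma := \{ \gamma \,|\, s \cdot \gamma \leq 0 \text{ for all } s \in S_0 \}$
is rational polyhedral and contains $\alpha_0$.  Choose a rational class
$\alpha \in \Omega$ in its relative interior.  Then $s \cdot \alpha \leq 0$ for
all $s \in S$.  If equality holds, then $s \in S_0$, and $s$ vanishes on all of
$\Sigma$.  Farkas' lemma gives $-s \in \cone(S_0)$. \qed

\section{Existence of stabilising polarisations}
\label{sec:main}

\begin{thm}[Existence of stabilising polarisations]\label{thm:main}
  Let $\sE \ne 0$ be a reflexive sheaf on a normal, $\bQ$-factorial, projective
  variety $X$.
  \begin{enumerate}
  \item\label{il:m1} $\sE$ is semistable for some non-zero movable class if and
    only if no weighted filtration has big class.
  \item\label{il:m2} $\sE$ is semistable for some big movable class if and only
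    if no weighted filtration has non-zero, pseudo-effective class.
  \item\label{il:m3} $\sE$ is polystable for some big movable class if and only
    if every weighted filtration with pseudo-effective class has class zero and
    splits.
  \item\label{il:m4} $\sE$ is stable for some movable class if and only if $\sE$
    is indecomposable and no non-trivial weighted filtration has
    pseudo-effective class.
  \end{enumerate}
  In \ref{il:m2}--\ref{il:m4}, the movable class can be chosen big and rational.
\end{thm}

\subsection{Proof of Theorem~\ref*{thm:main}}

Set $S := \{ \delta(\sF) \,|\, \sF \subseteq \sE \text{ saturated} \}$.

\subsubsection*{Step 1: Necessity of the conditions}

Let $\sE$ be $\alpha$-semistable and let $\sF_\bullet$ be a weighted filtration,
so that $\delta(\sF_\bullet) \cdot \alpha \leq 0$.  If $\alpha \ne 0$, then
$\delta(\sF_\bullet)$ is not big.  If $\alpha$ is big and $\delta(\sF_\bullet)$
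is pseudo-effective, then $\delta(\sF_\bullet) = 0$.  If in addition $\sE$ is
$\alpha$-polystable, then $\sF_\bullet$ splits by Remark~\ref{rem:sign} and
\ref{il:null2}.

If $\sE$ is $\alpha$-stable, then every non-trivial weighted filtration has
$\delta(\sF_\bullet) \cdot \alpha < 0$, so its class is not pseudo-effective.  A
non-trivial decomposition $\sE = \sF \oplus \sF'$ is impossible, because it
gives $\delta(\sF) + \delta(\sF') = 0$.

\subsubsection*{Step 2: Sufficiency in \ref*{il:m1} and \ref*{il:m2}}

If no weighted filtration has big class, then Corollary~\ref{cor:merge} shows
that $\cone(S)$ is disjoint from the open, convex cone of big divisor classes.
Separation gives a class $\alpha \ne 0$ that is non-negative on big divisors and
non-positive on $S$.  It is movable, and $\sE$ is $\alpha$-semistable.

Next, assume that no weighted filtration has non-zero, pseudo-effective class.
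If $D \in \cone(S)$ is pseudo-effective, then Corollary~\ref{cor:merge} gives
$0 \leq D \leq \delta(\sG_\bullet)$ for some $\sG_\bullet$.  It follows that
$\delta(\sG_\bullet) = 0$ and $D = 0$.  This is \ref{il:ch2}, and \ref{il:ch1}
holds by Fact~\ref{fact:finite}.  Proposition~\ref{prop:choice} yields a big,
rational, movable class $\alpha$ such that $\sE$ is $\alpha$-semistable and such
that all saturated $\sF \subseteq \sE$ satisfy
\begin{equation}\label{eq:generic}\tag{$*$}
  \delta(\sF) \cdot \alpha = 0 \quad \Longrightarrow \quad -\delta(\sF) \in \cone(S).
\end{equation}

\subsubsection*{Step 3: Sufficiency in \ref*{il:m3}, setup}

Assume the condition in \ref{il:m3}.  Let $\alpha$ be the big class found in
Step~2 and set $\mu := \mu_\alpha(\sE)$.  We show that $\sE$ is
$\alpha$-polystable.

Every subsheaf of $\sE$ of slope $\mu$ contains a stable one of slope $\mu$: take
one of minimal rank.  Choose stable subsheaves $\sS_1, \dots, \sS_m$ of slope
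$\mu$ whose sum is direct, with $m$ maximal.  Let $\sF$ be the saturation of
their sum.  Then $\delta(\sF) \cdot \alpha = 0$.  By \ref{il:null1} and
maximality, $\sF$ contains every stable subsheaf of $\sE$ of slope $\mu$.

If $\sF = \sE$, then $\sE = \bigoplus \sS_i^{**}$ by Remark~\ref{rem:fullrank},
and we are done.  We assume that $\sF \ne \sE$ and derive a contradiction.

\subsubsection*{Step 4: Sufficiency in \ref*{il:m3}, conclusion}

By \eqref{eq:generic} and Corollary~\ref{cor:merge}, there is a weighted
filtration $\sG_\bullet$ with $-\delta(\sF) \leq \delta(\sG_\bullet)$.  In
particular, $\delta(\sG_\bullet) \cdot \alpha \geq 0$.  By
Remark~\ref{rem:sign}, all non-zero members of $\sG_\bullet$ have slope $\mu$.

Choose a basis $e_1, \dots, e_r$ adapted to $\sF$ and $\sG_\bullet$.  There are
then vectors $a \in \{0,1\}^r$ and $b \in \bR^r$ with
$\sF = \sE_{\{i \,|\, a_i = 1\}}$ and $\sG_\bullet = \sE_\bullet(b)$.
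Proposition~\ref{prop:super} gives
$$
0 \leq \delta(\sF) + \delta(\sG_\bullet) \leq \delta \bigl( \sE_\bullet(a+b) \bigr).
$$
By assumption, $\sE_\bullet(a+b)$ splits.  Since $\sF \ne \sE$, there is an index
$j$ with $a_j = 0$.  Set $t := b_j$ and
$$
\sG := \sE_{\{i \,|\, b_i \geq t\}}, \qquad
\sH := \sE_{\{i \,|\, a_i + b_i \geq t\}}, \qquad
\sH' := \sE_{\{i \,|\, a_i + b_i > t\}}.
$$
Then $\sG \subseteq \sH$, and the quotient map $p : \sH \to \sH/\sH'$ has a
section $\sigma$.  The sheaf $p(\sG)$ is generically spanned by the $p(e_i)$ with
$(a_i, b_i) = (0,t)$.  The sheaf $p(\sF \cap \sH)$ is generically spanned by the
$p(e_i)$ with $(a_i, b_i) = (1, t-1)$.  As $\sH/\sH'$ is torsion-free, we obtain
\begin{equation}\label{eq:disjoint}\tag{$**$}
  p(\sG) \ne 0 \quad \text{and} \quad p(\sG) \cap p(\sF \cap \sH) = 0.
\end{equation}

The sheaf $\sG$ is semistable of slope $\mu$, so its quotient $p(\sG)$ has slope
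at least $\mu$.  The isomorphic subsheaf $\sigma(p(\sG)) \subseteq \sE$ thus has
slope $\mu$ and contains a stable subsheaf $\sS$ of slope $\mu$.  By Step~3, we
have $\sS \subseteq \sF \cap \sH$.  The non-zero sheaf $p(\sS)$ now contradicts
\eqref{eq:disjoint}.

\subsubsection*{Step 5: Sufficiency in \ref*{il:m4}}

Trivial filtrations have class zero and split.  The condition in \ref{il:m4}
therefore implies the one in \ref{il:m3}, and $\sE$ is polystable for a big,
rational, movable class.  Being indecomposable, it is stable. \qed

\subsection{Examples}
\label{ssec:examples}

\begin{example}[Single subsheaves do not suffice]
  On $\bP^1 \times \bP^1$, let $\sE = \sL_1 \oplus \sL_2 \oplus \sL_3$, where the
  summands have bidegrees $(2,-1)$, $(-3,3)$ and $(1,-2)$.  Then $[\sE] = 0$.
  The determinant of a subsheaf of rank one or two maps non-trivially to one of
  the $\sL_i^{\pm 1}$, so it is never pseudo-effective.  However,
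  $\delta(\sL_1) + \delta(\sL_1 \oplus \sL_2)$ has bidegree $(1,1)$.  Hence $\sE$
  is unstable for every non-zero movable class.
\end{example}

\begin{example}[Ample polarisations do not suffice]
  Let $X = \bP(\sO \oplus \sO(1)^{\oplus 2})$ over $\bP^1$, with tautological
  class $h$ and fibre class $f$.  We have $h^3 = 2$ and $h^2 f = 1$.  The nef
  cone is spanned by $h$ and $f$, and $\Psef(X)$ is spanned by $h-f$ and $f$.
  Set $\xi := h - 2f$.  Since $h^1(X, \sO_X(\xi)) = 1$, there is a non-split
  extension
  $$
  0 \to \sO_X(\xi) \to \sE \to \sO_X \to 0.
  $$
  As $\xi \cdot (ah+bf)^2 = 2ab$, the bundle $\sE$ is unstable for every ample
  divisor.

  The class $2\delta(\sO_X(\xi)) = \xi$ is not pseudo-effective.  Every other
  saturated subsheaf $\sF$ of rank one injects into $\sO_X$, so $\delta(\sF)$ is
  negative on a general line in a fibre and is not pseudo-effective either.  If
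  $\sE$ were decomposable, one summand would have degree one on these lines.  It
  would equal $\sO_X(\xi)$, and the extension would split.  By \ref{il:m4},
  $\sE$ is stable for some big movable class.
\end{example}

\begin{example}[Effective classes do not suffice]
  Let $X$ be Mumford's ruled surface, \cite[Ex.~1.5.2]{Laz04}.  Its tautological
  bundle $\sL$ has square zero and is positive on every curve, so no positive
  multiple of $[\sL]$ is the class of an effective divisor.  Riemann-Roch on the
  base curve gives $H^1(X, \sL) \ne 0$.  Let $\sE$ be a non-split extension of
  $\sO_X$ by $\sL$.  As above, $\sE$ is indecomposable, and no saturated subsheaf
  $\sF$ of rank one has a positive multiple of $\delta(\sF)$ that is effective.
  Yet $\delta(\sL)$ is pseudo-effective, so $\sE$ is not stable for any movable
  class.
\end{example}

\section{Hermite-Einstein metrics and tensor powers}
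\label{sec:HE}

In this section, $X$ is a projective manifold of dimension $n$ and $\sE$ is
locally free of rank $r \geq 1$.

\subsection{Hermite-Einstein metrics}

A Hermitian metric with fundamental form $\omega$ is \emph{Gauduchon} if
$\partial \bar\partial \omega^{n-1} = 0$, and \emph{balanced} if
$d\omega^{n-1} = 0$.  A Gauduchon metric defines a degree $\deg_\omega$ on line
bundles, and hence a notion of stability.  We use the following results.

\begin{fact}\label{fact:KH}
  In this setting, the following holds.
  \begin{enumerate}
  \item\label{il:KH1} If $\sE$ is Hermite-Einstein with respect to a Hermitian
    metric on $X$, then $\sE$ is polystable with respect to a Gauduchon metric in
    the same conformal class, \cite[Chap.~2]{LT95}.
  \item\label{il:KH2} If $\sE$ is polystable with respect to a Gauduchon metric,
    then $\sE$ is Hermite-Einstein with respect to that metric, \cite{LY87}.
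  \item\label{il:KH3} For every big movable class $\alpha$, there is a balanced
    metric with $\deg_\omega \sL = [\sL] \cdot \alpha$ for all line bundles
    $\sL$, \cite{Tom10}. \qed
  \end{enumerate}
\end{fact}

\begin{thm}[Existence of Hermite-Einstein metrics]\label{thm:HE}
  The following are equivalent.
  \begin{enumerate}
  \item\label{il:HE1} $\sE$ is Hermite-Einstein with respect to some Hermitian
    metric on $X$.
  \item\label{il:HE2} $\sE$ is Hermite-Einstein with respect to some balanced
    metric on $X$.
  \item\label{il:HE3} Every weighted filtration of $\sE$ with pseudo-effective
    class has class zero and splits.
  \end{enumerate}
\end{thm}
\begin{proof}
  Let $\omega$ be Gauduchon.  By the $\partial\bar\partial$-lemma, $\deg_\omega$
  defines a linear form on $N^1(X)_{\bR}$.  Every non-zero pseudo-effective class
  contains a non-zero, closed, positive current and therefore has positive
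  degree.  So $\deg_\omega$ is given by a big movable class.  Hence \ref{il:HE1}
  implies \ref{il:HE3}, by \ref{il:KH1} and \ref{il:m3}.  Next, \ref{il:HE3}
  implies \ref{il:HE2} by \ref{il:m3}, \ref{il:KH3} and \ref{il:KH2}.  The
  remaining implication is trivial.
\end{proof}

\subsection{Tensor powers}

Bogomolov originally defined instability through sections with zeros in tensor
bundles of degree zero, \cite{Bog78}.  In these terms, \ref{il:m1} reads as
follows.

\begin{thm}[Instability for all polarisations]\label{thm:bogomolov}
  The bundle $\sE$ is unstable for every non-zero movable class if and only if
  $\sE^{\otimes mr} \otimes (\det \sE)^{\otimes -m}$ contains an ample
  invertible subsheaf, for some $m \geq 1$.
\end{thm}
\begin{proof}
  If $\sE$ is $\alpha$-semistable with $\alpha \ne 0$, then Fact~\ref{fact:tensor}
  shows that these bundles have maximal slope zero.  Ample line bundles have
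  positive slope, so they do not occur as subsheaves.

  Conversely, if $\sE$ is unstable for every non-zero movable class, then
  \ref{il:m1} gives a big class $\sum a_i \cdot \delta(\sF_i)$ with $a_i > 0$.
  Bigness is open, so we may assume that the $a_i$ are integers divisible by
  $r$.  Write $\sum a_i \cdot \rank \sF_i = mr$.  The inclusions
  $\det \sF_i \subseteq \sE^{\otimes \rank \sF_i}$ embed the big line bundle
  $\bigotimes (\det \sF_i)^{\otimes a_i} \otimes (\det \sE)^{\otimes -m}$ into
  $\sE^{\otimes mr} \otimes (\det \sE)^{\otimes -m}$.  By Kodaira's lemma, some
  power of this line bundle contains an ample one.
\end{proof}

\begin{thm}[Negativity for some polarisation]\label{thm:bochner}
  The following are equivalent.
  \begin{enumerate}
  \item\label{il:B1} There is a big movable class $\alpha$ with
    $\mu^{\max}_\alpha(\sE) < 0$.
  \item\label{il:B2} For every line bundle $\sA$, we have
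    $H^0(X, \sE^{\otimes m} \otimes \sA) = 0$ for all $m \gg 0$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Fact~\ref{fact:tensor} shows that \ref{il:B1} implies \ref{il:B2}.  Now assume
  \ref{il:B2} and set $S := \{ [\sF] \,|\, 0 \ne \sF \subseteq \sE \}$.  We claim
  that no non-empty sum $D = \sum a_i \cdot [\sF_i]$ with $[\sF_i] \in S$ and
  $a_i > 0$ is pseudo-effective.

  Suppose that such a sum is.  The line bundles
  $\sM_k := \bigotimes (\det \sF_i)^{\otimes \lfloor k a_i \rfloor}$ embed into
  $\sE^{\otimes m_k}$, where $m_k \to \infty$.  The classes $[\sM_k] - kD$ are
  bounded, so there is a line bundle $\sA_0$ such that all
  $\sM_k \otimes \sA_0$ are big.  Let $\sH$ be very ample and set
  $\sA := \sA_0 \otimes \omega_X \otimes \sH^{\otimes (n+1)}$.  By Nadel
  vanishing and Castelnuovo-Mumford regularity, every $\sM_k \otimes \sA$ has a
  non-zero section, \cite[Cor.~11.2.13]{Laz04}.  This contradicts \ref{il:B2}
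  and proves the claim.

  By the claim and Fact~\ref{fact:finite}, Proposition~\ref{prop:choice} applies
  to $S$.  The claim also shows that $-s \notin \cone(S)$ for all $s \in S$.  We
  obtain a big movable class $\alpha$ for which all non-zero subsheaves have
  negative slope.  The maximal slope is attained, by Fact~\ref{fact:finite}.
\end{proof}

\begin{rem}
  By \ref{il:KH3} and a theorem of Li-Zhang-Zhang, \cite{LZZ21},
  Condition~\ref{il:B1} means that $\sE$ has negative mean curvature for
  suitable Hermitian metrics on $X$ and $\sE$.  Theorem~\ref{thm:bochner} is thus
  a converse to the Bochner vanishing theorem.
\end{rem}

\section{Manifolds of general type}
\label{sec:gt}

\begin{thm}[Manifolds of general type]\label{thm:gt}
  Let $X$ be a projective manifold of general type.  Then $\sT_X$ is polystable
  for some big movable class, and is Hermite-Einstein with respect to some
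  balanced metric.  It is stable for some movable class if and only if it is
  indecomposable.
\end{thm}

\begin{rem}
  It is not enough to assume that $K_X$ is pseudo-effective.  If $X$ is the
  product of an elliptic curve and a curve of genus two, then the tangent bundle
  of the elliptic factor defines a subsheaf with $\delta = \frac12 [K_X]$.  So
  $\sT_X$ is unstable for every big movable class.
\end{rem}

Theorem~\ref{thm:gt} follows at once from Theorems~\ref{thm:main} and
\ref{thm:HE} and the next proposition.

\begin{prop}\label{prop:gt}
  If $X$ is a projective manifold of general type, then no non-trivial weighted
  filtration of $\sT_X$ has pseudo-effective class.
\end{prop}

\subsection{Preparation for the proof}

\begin{fact}[{Guenancia, \cite[Thm.~A]{Gue16}}]\label{fact:guenancia}
  If $Y$ is a projective variety with canonical singularities and ample
  canonical divisor, then $\sT_Y$ is polystable with respect to $K_Y$. \qed
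\end{fact}

The following form of Bott's vanishing theorem is taken from \cite{Bea00}.  We
recall the argument, which does not use compactness.

\begin{lem}\label{lem:bott}
  Let $U$ be a complex manifold with $\sT_U = \sQ \oplus \sQ'$.  Then
  $c_1(\sQ) \in H^1(U, \Omega^1_U)$ lies in the summand $H^1(U, \sQ^*)$.
\end{lem}
\begin{proof}
  For local sections $u$ of $\sQ'$ and $s$ of $\sQ$, let $\nabla_u s$ be the
  $\sQ$-component of $[u,s]$.  This is a holomorphic partial connection on $\sQ$
  along $\sQ'$.  The Atiyah class of $\sQ$ therefore maps to zero in
  $H^1(U, \sQ'^* \otimes \sQ^* \otimes \sQ)$.  Take the trace.
\end{proof}

\subsection{Proof of Proposition~\ref*{prop:gt}}

\subsubsection*{Step 1: Setup}

Let $\sF_\bullet$ be a weighted filtration of $\sT_X$, with weights
$w_1 > \cdots > w_k$, whose class $D$ is pseudo-effective.  We need to show that
$k = 1$.  Set $n := \dim X$ and $\sQ_i := \sF_i / \sF_{i-1}$.  Summation by parts
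gives
$$
D = \sum_{i=1}^k (w_i - \overline w) \cdot [\sQ_i], \quad \text{where }
\overline w := \frac1n \sum_{i=1}^k w_i \cdot \rank \sQ_i.
$$

By \cite{BCHM10}, $X$ has a canonical model $Y$, and the inverse of
$X \dashrightarrow Y$ contracts no divisor.  There is hence a smooth open set
$U \subseteq Y$, with complement of codimension at least two, that we can
identify with an open subset of $X$.  Let $H$ be a very ample multiple of $K_Y$,
and let $C \subset U$ be the intersection of $n-1$ general members of $|H|$.
Viewed as a curve in $X$, its class is movable.

\subsubsection*{Step 2: The filtration splits over $U$}

Each $\sF_i|_U$ extends to a saturated subsheaf of $\sT_Y$, whose $H$-degree is
$[\sF_i] \cdot C$.  Fact~\ref{fact:guenancia} gives
$\delta(\sF_i) \cdot C \leq 0$.  Since $D \cdot C \geq 0$, all these numbers
vanish.  Consequently,
\begin{equation}\label{eq:degrees}
  D \cdot C = 0 \quad \text{and} \quad
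  [\sQ_i] \cdot C = - \frac{\rank \sQ_i}{n} \cdot K_Y \cdot H^{n-1} < 0.
\end{equation}
By \ref{il:null2} and Remark~\ref{rem:ample}, the extended subsheaves are direct
summands of $\sT_Y$.  We obtain a decomposition
$\sT_U \cong \bigoplus \sQ_i|_U$.

\subsubsection*{Step 3: The class $D$ vanishes on $U$}

Let $\Theta$ be a closed, positive $(1,1)$-current on $X$ in the class $D$.
Choose a common resolution $p : Z \to X$ and $q : Z \to Y$ that is isomorphic
over $U$.  Let $\omega$ be the pull-back to $Z$ of the Fubini-Study form given by
$|H|$.  It is semipositive on $Z$ and K\"ahler on $U$, and
$$
\int_Z p^*\Theta \wedge \omega^{n-1} = p^*D \cdot (q^*H)^{n-1} = D \cdot C = 0.
$$
It follows that $\Theta|_U = 0$.  In the analytic cohomology group
$H^1(U, \Omega^1_U)$, we thus have
$$
\sum_i (w_i - \overline w) \cdot c_1(\sQ_i|_U) = 0.
$$

\subsubsection*{Step 4: Conclusion}

By Step~2 and Lemma~\ref{lem:bott}, the terms of this sum lie in distinct direct
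summands of $H^1(U, \Omega^1_U)$.  Each term is therefore zero.  Restricting to
$C$ and using \eqref{eq:degrees}, we find that $w_i = \overline w$ for all $i$.
Hence $k = 1$. \qed

\section{Tangent bundles of surfaces}
\label{sec:surfaces}

In this section, $X$ is a smooth projective surface.  Big movable classes are
then the same as ample classes.

\begin{notation}
  Let $f : X \to B$ be a fibration onto a smooth curve, with connected fibres.
  If $C$ is a fibre component, let $m_C$ be its multiplicity.  Set
  $$
  R_f := \sum_C (m_C - 1) \cdot C \quad \text{and} \quad
  D_f := 2(f^*K_B + R_f) - K_X.
  $$
  For a vertical $\bQ$-divisor $V = \sum v_C \cdot C$, set
  $d(V) := \sum_{b \in B} \min_{C \subseteq f^{-1}(b)} v_C / m_C$.  We call $f$ a
  \emph{ruling} if its general fibre is rational.
\end{notation}

\begin{thm}[Tangent bundles of surfaces]\label{thm:surf}
  Assume that $\sT_X$ is indecomposable.
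  \begin{enumerate}
  \item If $X \cong \bP^2$ or $\kappa(X) \in \{0,2\}$, then $\sT_X$ is stable for
    some ample divisor.
  \item Otherwise, let $f : X \to B$ be any ruling if $\kappa(X) = -\infty$, and
    the Iitaka fibration if $\kappa(X) = 1$.  Then $\sT_X$ is stable for some
    ample divisor if and only if $D_f$ is not pseudo-effective.
  \end{enumerate}
\end{thm}

\begin{cor}[Minimal elliptic surfaces]\label{cor:elliptic}
  Let $X$ be minimal with $\kappa(X) = 1$.  Assume that its elliptic fibration
  has a base of genus $g$ and multiple fibres of multiplicities
  $m_1, \dots, m_l$.  Then $\sT_X$ is stable for some ample divisor if and only
  if
  $$
  \chi(\sO_X) > 2g - 2 + \sum_{i=1}^l \Bigl( 1 - \frac{1}{m_i} \Bigr).
  $$
\end{cor}

\subsection{Preparation for the proofs}

\begin{lem}[Vertical divisors]\label{lem:vertical}
  A vertical $\bQ$-divisor $V$ is pseudo-effective if and only if $d(V) \geq 0$.
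\end{lem}
\begin{proof}
  Write $V = f^*M + V'$, where $\deg M = d(V)$ and where $V'$ is effective and
  contains no full fibre in its support.  If $d(V) \geq 0$, then $V$ is
  pseudo-effective.

  For the converse, let $H$ be ample.  By Zariski's lemma, the components of
  $V'$ have a negative definite intersection matrix.  There is thus an effective
  $\bQ$-divisor $Z$, supported on these components, such that $H+Z$ has degree
  zero on each of them.  Then $H+Z$ is nef, and
  $(H+Z) \cdot V = d(V) \cdot (H \cdot \Phi)$, where $\Phi$ is a fibre.  If $V$ is
  pseudo-effective, this number is non-negative.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:surf}}

\subsubsection*{Step 1: Setup}

Let $\sF \subset \sT_X$ be saturated of rank one, with annihilator
$\sN^* \subset \Omega^1_X$.  Then
$$
2\delta(\sF) = 2[\sF] + [K_X] = 2[\sN^*] - [K_X].
$$
If $\sF$ is tangent to a fibration $f$, then $\sN^* = \sO_X(f^*K_B + R_f)$ and
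$2\delta(\sF) = [D_f]$.

Assume from now on that $\delta(\sF)$ is pseudo-effective.  By \ref{il:m4}, it
suffices to show that we are in the second case of the theorem and that $\sF$ is
tangent to $f$.  The case $X \cong \bP^2$ is excluded because $\sT_{\bP^2}$ is
stable.  The case $\kappa(X) = 2$ is excluded by Proposition~\ref{prop:gt}.

\subsubsection*{Step 2: Kodaira dimension zero}

Suppose that $\kappa(X) = 0$, and let $X \to Y$ be the minimal model.  On every
smooth surface $X'$ between $X$ and $Y$, the sheaf $\sF$ induces a saturated
subsheaf $\sF_{X'} \subset \sT_{X'}$.  The class $\delta(\sF_{X'})$ is the
push-forward of $\delta(\sF)$, and is hence pseudo-effective.

By Yau's theorem, \cite{Yau78}, $\sT_Y$ is polystable for every ample divisor.
According to \ref{il:m3}, we have $\delta(\sF_Y) = 0$, and $\sF_Y$ is a direct
summand.  Since $\sT_X$ is indecomposable, $X \ne Y$.  The morphism $X \to Y$
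thus factors via the blow-up $\pi : X' \to Y$ of a point, with exceptional curve
$E$.  The sheaf $\sN^*_Y$ is locally generated by a one-form without zeros, and
the pull-back of such a form does not vanish at the general point of $E$.  Hence
$\sN^*_{X'} = \pi^* \sN^*_Y$ and $2\delta(\sF_{X'}) = -[E]$, a contradiction.

\subsubsection*{Step 3: Ruled surfaces}

Let $\Phi$ be a general fibre of a ruling $f$.  If $\sF$ is not tangent to $f$,
then $\sF|_\Phi$ maps non-trivially to the trivial normal bundle of $\Phi$.  This
gives $2\delta(\sF) \cdot \Phi \leq K_X \cdot \Phi = -2$, which is impossible
because $\Phi$ is nef.

\subsubsection*{Step 4: Kodaira dimension one}

Let $\Phi$ be a general fibre of the Iitaka fibration.  Since
$K_X \cdot \Phi = 0$, we have $[\sN^*] \cdot \Phi \geq 0$.  As $\Omega^1_X|_\Phi$
is an extension of $\sO_\Phi$ by $\sO_\Phi$, the line bundle $\sN^*|_\Phi$ is
trivial.  So $\sN^* \cong \sO_X(V)$ for a vertical divisor $V$.

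There is a rational number $c > 0$ such that $K_X - c\Phi$ is pseudo-effective.
Then $2V - c\Phi$ is pseudo-effective as well, and Lemma~\ref{lem:vertical} gives
$d(V) > 0$.  Some power $(\sN^*)^{\otimes m}$ therefore has two sections $s_0$,
$s_1$ whose quotient is the pull-back of a non-constant rational function on $B$.

We conclude with Bogomolov's version of the Castelnuovo-de Franchis argument,
\cite{Bog78}.  On a smooth, projective, generically finite cover of $X$, the
$s_i$ acquire $m$-th roots.  These define proportional holomorphic one-forms
$\eta_0$ and $\eta_1 = u \cdot \eta_0$.  Both are closed, so
$du \wedge \eta_0 = 0$.  Since $u^m = s_1/s_0$, the sheaf $\sF$ is tangent to
$f$. \qed

\subsection{Proof of Corollary~\ref*{cor:elliptic}}

Let $m_i F_i$ be the multiple fibres and set $e := 2g-2 + \sum (1 - 1/m_i)$.  By
Kodaira's classification, the $F_i$ are reduced, and every other fibre has a
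reduced component.  The canonical bundle formula reads
$$
K_X \equiv \bigl( 2g - 2 + \chi(\sO_X) \bigr) \cdot \Phi + \sum (m_i - 1) \cdot F_i.
$$
It shows that $D_f$ is numerically equivalent to a vertical divisor $V$ with
$d(V) = e - \chi(\sO_X)$.  If $\sT_X$ is indecomposable, the claim follows from
Theorem~\ref{thm:surf} and Lemma~\ref{lem:vertical}.

If $\sT_X = \sL_1 \oplus \sL_2$, then $\sT_X$ is never stable, and we must check
that the inequality fails.  Lemma~\ref{lem:bott} gives $[\sL_i]^2 = 0$.  Hence
$2c_2(X) = K_X^2 = 0$ and $\chi(\sO_X) = 0$.  Since $\kappa(X) = 1$, the
canonical bundle formula then gives $e > 0$. \qed

\end{document}
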